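\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\bx{\mathbf{x}}
\def\bw{\mathbf{w}}
\def\V{\mathsf{V}}
\def\W{\mathsf{W}}
\def\T{\mathsf{T}}
\def\Proj{\mathbb{P}}
\def\dist{{\rm dist}}

\begin{document}

\title{A Short Proof of the Convergence Rate\\ of Weighted Averaging on Rooted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the convergence rate theorem of Nedi\'c and Liu for weighted averaging over time-varying rooted graphs. The decrease of the Lyapunov function is written as a sum of squared distances between old and new agent values. One application of the Cauchy--Schwarz inequality, along a path from the root, then gives the rate. Under the original assumptions, the ratio $1-\delta\beta^2/(4p^*)$ improves to $1-\delta\beta/(2p^*)$, where $\beta$ and $\delta$ are lower bounds on the weights and on the absolute probabilities, and $p^*$ bounds the depth of the spanning trees. The same argument gives the exponential rate for constrained consensus.
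\end{abstract}

\section{Introduction}
Agents that communicate only with their neighbors can reach a common value by repeatedly taking weighted averages \cite{TsThesis,JLM,Moreau}. This iteration is a building block of distributed optimization, estimation and coordination, so it is useful to know how its speed depends on the network. Nedi\'c and Liu \cite{NL14} (see \cite{NL17} for the journal version) answered this question for time-varying directed graphs that contain rooted spanning trees. Their main result, \cite[Theorem 2]{NL14}, says that a weighted variance of the agent values contracts at every step, with a ratio determined by the depth of the trees.

The proof in \cite{NL14} starts from the Lyapunov function of Touri and Nedi\'c \cite{TN14} and expands its decrease over pairs of old values. It then bounds inner products of columns of the weight matrix, selects the two agents that disagree most, connects one of them to the root, and compares the largest disagreement with the variance. A later one-step estimate for strongly connected graphs \cite{NNN} also builds on the pairwise expansion, and it needs a system of paths between all pairs of agents together with a count of the paths through each edge. For matrices with a common Perron vector, Charron-Bost \cite{CB} bounds the spectral gap of the product of the matrix with its adjoint. Extending \cite{NOOT}, she obtains a gap that is linear in the weights and depends on the number of agents; for reversible matrices, she obtains one that depends on the diameter.

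In this paper, we prove the theorem of \cite{NL14} without these steps, by making two changes. First, we compare each agent's \emph{new} value with the \emph{old} values that it averages. The coefficients in the decrease are then single matrix entries, which the hypotheses bound directly. Second, we measure all distances from the value held by the root. Their weighted mean square is at least the variance, so there is no need to find an extreme pair. What remains is one identity and one use of the Cauchy--Schwarz inequality. The proof treats vectors directly and gives a better ratio.

The individual tools are known. Besides the Lyapunov function of \cite{TN14}, we use the parallel-axis identity, which in this setting is recorded in \cite[Corollary 1]{NNN}. Applying Cauchy--Schwarz along a path and averaging over endpoints is the method of Diaconis and Stroock \cite{DS}, also used in \cite{CB}. Alternating paths, including those obtained by inserting self-loops into an ordinary path, appear in Montenegro's conductance bounds for a fixed Markov chain \cite{Mont}. Time-varying weighted norms are used for inhomogeneous chains in \cite{SZ}. Our contribution is the combination of these tools into a direct proof, and the resulting constant.

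Sections~\ref{sec:consensus} and~\ref{sec:aps} set up the problem and state the theorem of \cite{NL14}. Its proof is in Sections~\ref{sec:lyap} and~\ref{sec:rate}. Sections~\ref{sec:impl} and~\ref{sec:constrained} derive the other convergence results of \cite{NL14}, and Section~\ref{sec:concl} concludes.

{\bf Notation}: \ Let $[m]=\{1,\ldots,m\}$. A prime denotes transposition, $\1$ is the all-ones vector, and $\|\cdot\|$ is the Euclidean norm or the matrix norm that it induces. Stochastic vectors are nonnegative with sum 1, and stochastic matrices have stochastic rows. For a nonempty closed convex set $Y$, the point of $Y$ nearest to $z$ is $\Proj_Y[z]$, and $\dist(z,Y)=\|z-\Proj_Y[z]\|$. Sums without limits run over $[m]$.

\section{Unconstrained Consensus}\label{sec:consensus}
There are $m\ge2$ agents. Their communication at time $t$ is described by a directed graph $G_t$ on $[m]$, in which the link $(j,i)$ lets agent $i$ read the value of agent $j$. Agent $i$ holds a vector $\bx_i(t)\in\R^n$, and the goal is for all these vectors to converge to one point. The weighted-averaging algorithm is
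\begin{equation}\label{eq:algo}
\bx_i(t+1)=\sum_j A_{ij}(t)\bx_j(t)\qquad\hbox{for all $i\in[m]$ and $t\ge0$},
\end{equation}
where each $A(t)$ is an $m\times m$ stochastic matrix and the initial vectors are arbitrary.

\section{Absolute Probability Sequence}\label{sec:aps}
Disagreement will be measured with weights that evolve backward in time.

\begin{definition}[\cite{Kolmogorov}]
Stochastic vectors $\pi(0),\pi(1),\ldots$ form an absolute probability sequence for $\{A(t)\}$ when
\begin{equation}\label{eq:adjoint}
\pi_j(t)=\sum_i\pi_i(t+1)A_{ij}(t)\qquad\hbox{for all $j\in[m]$ and $t\ge0$}.
\end{equation}
\end{definition}

Our hypotheses are those of \cite[Assumption 2]{NL14}.

\begin{assumption}\label{as:main}
There are scalars $\beta,\delta>0$ for which the following hold at every time $t\ge0$.
\begin{itemize}
\item[(a)] The graph $G_t$ contains a spanning tree $\T_t$ directed away from a root $v_t$.
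\item[(b)] The matrix $A(t)$ is stochastic, with $A_{ii}(t)\ge\beta$ for all $i$ and $A_{ij}(t)\ge\beta$ for all $(j,i)\in\T_t$.
\item[(c)] We have $\pi_i(t)\ge\delta$ for all $i$, where $\{\pi(t)\}$ is an absolute probability sequence for $\{A(t)\}$.
\end{itemize}
\end{assumption}

Let $p^*$ be the largest number of links in a directed path of any of the trees $\T_t$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 2]{NL14}}]\label{thm:NL}
Suppose that Assumption~\ref{as:main} holds, and write $x(t)\in\R^m$ for the vector of iterates of \eqref{eq:algo} when $n=1$. With $c=\pi(0)'x(0)$, we have for all $t\ge k\ge0$,
\[
\sum_i\pi_i(t)\,(x_i(t)-c)^2\le\left(1-\frac{\delta\beta^2}{4p^*}\right)^{t-k}\sum_i\pi_i(k)\,(x_i(k)-c)^2 .
\]
\end{theorem}

We will prove it for every $n$, with $\delta\beta^2/(4p^*)$ replaced by
\[
\gamma\triangleq\frac{\delta\beta}{2p^*}\in(0,1).
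\]
The row of a non-root agent has two entries that are at least $\beta$, so $\beta\le1/2$. Hence $\gamma$ exceeds $\delta\beta^2/(4p^*)$ by the factor $2/\beta\ge4$.

\section{Weighted-Averaging Algorithm}

\subsection{Lyapunov Comparison Function}\label{sec:lyap}
As in \cite{NL14}, for $y\in\R^n$ we let
\[
\V(t,y)\triangleq\sum_i\pi_i(t)\|\bx_i(t)-y\|^2 .
\]
For a stochastic vector $\nu$, points $z_1,\ldots,z_m\in\R^n$ with mean $\bar z=\sum_j\nu_jz_j$, and any $y\in\R^n$, we have the parallel-axis identity
\begin{equation}\label{eq:axis}
\sum_j\nu_j\|z_j-y\|^2=\|\bar z-y\|^2+\sum_j\nu_j\|z_j-\bar z\|^2 .
\end{equation}
Indeed, when $z_j-y=(z_j-\bar z)+(\bar z-y)$ is squared, the cross terms average to zero. The next lemma describes one averaging step.

\begin{lemma}\label{lem:step}
Let Assumption~\ref{as:main} hold, and fix $t\ge0$. Let $\bx_1,\ldots,\bx_m\in\R^n$ be arbitrary, and put $\bw_i=\sum_jA_{ij}(t)\bx_j$. Then, for every $y\in\R^n$ and every agent $\ell$,
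\[
\sum_j\pi_j(t)\|\bx_j-y\|^2-\sum_i\pi_i(t+1)\|\bw_i-y\|^2\ \ge\ \gamma\,\|\bx_\ell-\bx_{v_t}\|^2 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:axis} with $z_j=\bx_j$ and $\nu$ equal to the $i$th row of $A(t)$, multiply by $\pi_i(t+1)$, and sum over $i$. By \eqref{eq:adjoint}, this shows that the left-hand side of the claim equals
\[
D=\sum_{i,j}\pi_i(t+1)A_{ij}(t)\,\|\bx_j-\bw_i\|^2 .
\]
Let $v_t=j_0\to j_1\to\cdots\to j_p=\ell$ be the path in $\T_t$ from the root to $\ell$, so that $0\le p\le p^*$. Walk along it, alternating between old and new values:
\[
\bx_{j_0},\ \bw_{j_1},\ \bx_{j_1},\ \bw_{j_2},\ \ldots,\ \bw_{j_p},\ \bx_{j_p}.
\]
The squared lengths of these $2p$ steps occur in $D$ at the distinct index pairs $(i,j)=(j_s,j_{s-1})$ and $(j_s,j_s)$, $1\le s\le p$. By Assumption~\ref{as:main}, each has a coefficient of at least $\delta\beta$. The triangle and Cauchy--Schwarz inequalities therefore give
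\[
\|\bx_\ell-\bx_{v_t}\|^2\le2p\sum_{s=1}^p\left(\|\bx_{j_{s-1}}-\bw_{j_s}\|^2+\|\bw_{j_s}-\bx_{j_s}\|^2\right)\le\frac{2p^*}{\delta\beta}\,D=\frac{D}{\gamma}.\qedhere
\]
\end{proof}

\subsection{Convergence Rate Analysis}\label{sec:rate}
Averaging Lemma~\ref{lem:step} over $\ell$ gives the main result, which contains Theorem~\ref{thm:NL}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:main} hold, and let $c=\sum_i\pi_i(0)\bx_i(0)$. Then the iterates of \eqref{eq:algo} satisfy
\[
\V(t,c)\le\left(1-\frac{\delta\beta}{2p^*}\right)^{t-k}\V(k,c)\qquad\hbox{for all }t\ge k\ge0 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:algo} and \eqref{eq:adjoint}, the mean $\sum_i\pi_i(t)\bx_i(t)$ does not change with $t$, so it equals $c$. By \eqref{eq:axis}, the point $c$ therefore minimizes $\V(t,\cdot)$. Take $\bx_j=\bx_j(t)$ and $y=c$ in Lemma~\ref{lem:step}, multiply by $\pi_\ell(t)$, and sum over $\ell$ to get
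\[
\V(t,c)-\V(t+1,c)\ \ge\ \gamma\,\V\big(t,\bx_{v_t}(t)\big)\ \ge\ \gamma\,\V(t,c).
\]
Thus $\V(t+1,c)\le(1-\gamma)\V(t,c)$, and induction on $t$ completes the proof.
\end{proof}

\subsection{Implications of Theorem~\ref{thm:main}}\label{sec:impl}
Since $\delta\|\bx_i(t)-c\|^2\le\V(t,c)$, every agent converges to $c$ geometrically. For matrix products, we obtain a sharper form of \cite[Theorem 4]{NL14}.

\begin{corollary}
Under Assumption~\ref{as:main}, for all $t\ge k\ge0$,
\[
\|A(t)\cdots A(k)-\1\pi(k)'\|^2\le\frac1\delta\,(1-\gamma)^{t-k+1}\,\|I-\1\pi(k)'\|^2 .
\]
\end{corollary}

\begin{proof}
Start the scalar algorithm at time $k$ from any $x\in\R^m$, so that $c=\pi(k)'x$. Theorem~\ref{thm:main}, applied to the shifted sequence, and the bounds $\delta\le\pi_i(\cdot)\le1$ give
\[
\delta\,\|A(t)\cdots A(k)x-c\1\|^2\le(1-\gamma)^{t-k+1}\|x-c\1\|^2 .
\]
Now take the supremum over $\|x\|=1$.
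\end{proof}

For doubly stochastic matrices, we can take $\pi(t)=\1/m$ and $\delta=1/m$, so the ratio is $1-\beta/(2mp^*)$. In particular, consider the 3-regular graph of \cite[Theorem 3]{NL14} on $m=2^d$ nodes, $d\ge2$. It consists of a complete binary tree on $2^d-1$ nodes, a path through the leaves, and one extra node joined to the top of the tree and to both ends of the path. Give weight $1/4$ to every link and self-loop. The binary tree, hung from the extra node, is a spanning tree of depth $d$, so the ratio is
\[
1-\frac{1}{8m\log_2m}.
\]
This improves the ratio $1-1/(64m\lceil d/2\rceil)$ stated in \cite{NL14}. It also avoids the depth estimate $\lceil d/2\rceil$ used there, which fails for large $d$: in a 3-regular graph, fewer than $3\cdot2^h$ nodes lie within distance $h$ of a given node.

The gap $\gamma$ is optimal up to an absolute constant. To see this, take the directed cycle on $m\ge3$ nodes with $A_{ii}=1-\beta$ and $A_{i,i-1}=\beta\le1/2$, so that $\delta=1/m$ and $p^*=m-1$. Start the agents at consecutive vertices of a regular polygon inscribed in the unit circle, whose side is $a<7/m$. Each step produces a concentric regular polygon, and by \eqref{eq:axis} it multiplies $\V(t,0)$ by exactly $1-\beta(1-\beta)a^2$. This is at least $1-49\,\delta\beta/p^*$.

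\section{Constrained Consensus}\label{sec:constrained}
Lemma~\ref{lem:step} also covers the case in which agent $i$ must remain in a set $X_i$.

\subsection{Projected Weighted-Averaging Algorithm}

\begin{assumption}\label{as:sets}
Each $X_i\subseteq\R^n$ is closed and convex, and $X\triangleq\cap_iX_i$ is nonempty.
\end{assumption}

The algorithm of \cite{NOP} starts from points $\bx_i(0)\in X_i$ and sets
\begin{equation}\label{eq:proj}
\bx_i(t+1)=\Proj_{X_i}\Big[\sum_jA_{ij}(t)\bx_j(t)\Big].
\end{equation}
We define $\V$ as before, now with these iterates, and put $R(t)=\max_\ell\|\bx_\ell(t)-\bx_{v_t}(t)\|$. Projection onto a closed convex set $Y$ satisfies $\|\Proj_Y[z]-y\|\le\|z-y\|$ for all $y\in Y$ \cite[Proposition 2.2.1]{BNO}. Hence, under Assumptions~\ref{as:main} and~\ref{as:sets}, Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:dec}
\V(t+1,y)\le\V(t,y)-\gamma R(t)^2\qquad\hbox{for all $y\in X$ and $t\ge0$}.
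\end{equation}
This implies \cite[Theorem 5]{NL14}, because any two agents are within $2R(t)$ of each other and $\gamma/4\ge\delta\beta^2/(4p^*)$.

\subsection{Convergence and Convergence Rate Results}
We first recover \cite[Theorem 6]{NL14}.

\begin{theorem}
Under Assumptions~\ref{as:main} and~\ref{as:sets}, the iterates of \eqref{eq:proj} all converge to the same point of $X$.
\end{theorem}

\begin{proof}
By \eqref{eq:dec} and $\pi_i(t)\ge\delta$, the iterates are bounded and $\sum_{t=0}^\infty R(t)^2<\infty$. So, along some subsequence of times, all agents converge to one point $x^*$. This point lies in every closed set $X_i$, and hence in $X$. By \eqref{eq:dec}, the sequence $\V(t,x^*)$ is nonincreasing. It tends to zero along the subsequence, so it tends to zero, and $\delta\|\bx_i(t)-x^*\|^2\le\V(t,x^*)\to0$.
\end{proof}

For the rate, let $\W(t)=\min_{y\in X}\V(t,y)$. By \eqref{eq:axis}, the minimum is attained at $\Proj_X[\sum_i\pi_i(t)\bx_i(t)]$. Thus $\W(t)$ is the quantity estimated in \cite[Theorems 7 and 8]{NL14}, and the next result sharpens both theorems.

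\begin{theorem}
Let Assumptions~\ref{as:main} and~\ref{as:sets} hold. Suppose that, for some $r\ge1$, the regularity condition $\dist(z,X)\le r\max_j\dist(z,X_j)$ holds on a set that contains all the iterates of \eqref{eq:proj}. Then, with $q=1-\frac{\delta\beta}{2p^*(r+1)^2}$, we have for all $t\ge0$,
\[
\W(t+1)\le q\,\W(t)\qquad\hbox{and}\qquad\sum_i\dist^2(\bx_i(t),X)\le\frac{q^t}{\delta}\,\W(0).
\]
\end{theorem}

\begin{proof}
Let $z=\bx_{v_t}(t)$. Since $\bx_j(t)\in X_j$, we have $\dist(z,X_j)\le R(t)$ for all $j$, and so $\dist(z,X)\le rR(t)$. Every agent is therefore within $(r+1)R(t)$ of $\Proj_X[z]$, which gives $\W(t)\le(r+1)^2R(t)^2$. Minimizing both sides of \eqref{eq:dec} over $y\in X$, we find
\[
\W(t+1)\le\W(t)-\gamma R(t)^2\le q\,\W(t).
\]
The second claim follows because $\delta\sum_i\dist^2(\bx_i(t),X)\le\W(t)$.
\end{proof}

\section{Conclusion}\label{sec:concl}
The rate theorem of Nedi\'c and Liu follows from the parallel-axis identity and a walk from the root that alternates between old and new values. Each step of the walk involves a single weight, which is why the gap is linear in $\beta$. The resulting gap $\delta\beta/(2p^*)$ has the optimal order, and the same one-step inequality yields convergence and an exponential rate for constrained consensus.

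\end{document}
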